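\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\setenumerate{label={\rm(\alph*)}}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\newcommand{\MM}{\mathscr M}
\newcommand{\bn}{\mathbf n}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Navier boundary conditions without smallness]{The Stokes problem with Navier boundary conditions:\\ maximal regularity without smallness of the multiplier norm}
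\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breit and Schwarzacher obtained $W^{s,p}$-estimates for the steady Stokes system with Navier boundary conditions in dimensions two and three, when the boundary charts are small in the multiplier class $\MM^{s+1-1/p,p}$. We remove the smallness in every dimension. If the boundary condition involves the symmetric gradient, this is possible in all $C^1$-domains. For the full gradient it is possible in all $C^{1,\mathrm{Dini}}$-domains, and a counterexample shows that no weaker modulus of continuity suffices. In these classes of domains, and for every $1<p<\infty$, we prove that the problem is solvable in $W^{2,p}$ if and only if the boundary belongs to $\MM^{3-1/p,p}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with boundary $\Gamma$ and outer unit normal $\bn$. We study the Stokes system
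\begin{equation}\label{eq:stokes}
-\Delta u+\nabla\pi=f,\qquad\Div u=0\qquad\text{in }\Omega
\end{equation}
under the Navier conditions
\begin{equation}\label{eq:navier}
u\cdot\bn=0,\qquad\big((\nabla u+\mu\nabla u^\top)\bn\big)_\tau+\alpha u_\tau=0\qquad\text{on }\Gamma .
\end{equation}
Here $w_\tau=w-(w\cdot\bn)\bn$, the friction $\alpha$ is non-negative, and $\mu\in\{0,1\}$. The choice $\mu=1$ is Navier's law for the viscous stress, while $\mu=0$ is the version treated in \cite{BS}. We ask in which domains one has
\begin{equation}\label{eq:aim2}
\|u\|_{W^{2,p}(\Omega)}+\|\nabla\pi\|_{L^p(\Omega)}\lesssim\|f\|_{L^p(\Omega)},
\end{equation}
or, for forces $f=\Div F$,
\begin{equation}\label{eq:aim1}
\|u\|_{W^{1,p}(\Omega)}+\|\pi\|_{L^p(\Omega)}\lesssim\|F\|_{L^p(\Omega)},
\end{equation}
and more generally estimates in $W^{s,p}$.

For the no-slip condition the natural framework is the theory of Sobolev multipliers of Maz'ya and Shaposhnikova \cite{MaSh}. There \eqref{eq:aim2} holds if the boundary charts are small in $\MM^{2-1/p,p}$, see Breit \cite{Br} and Breit--Gaudin \cite{BG}. For slip conditions, the $L^p$-theory in $C^{1,1}$- and $C^{2,1}$-domains is developed in \cite{AR,AACG}, and H\"older and BMO estimates in \cite{MS}. Antil, Nochetto and Sodr\'e \cite{ANS} proved \eqref{eq:aim1} for $\mu=1$ and $r'\le p\le r$ in $W^{2-1/r,r}$-domains with $r>n$.

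The closest result to ours is due to Breit and Schwarzacher \cite{BS}. For $\mu=0$ and $n=2,3$ they obtain $W^{s,p}$-estimates under either of two assumptions: the charts have \emph{small} norm in $\MM^{s+1-1/p,p}$, or $p(s-1)>n$ and the charts belong to $W^{s+1-1/p,p}$. For small $p$ they need a second multiplier condition with exponent $p'$. When $sp\le n$, smallness is a real restriction, which cannot in general be achieved by shrinking the charts.

We determine when it can be dropped. Theorem \ref{thm:main} gives the $W^{s,p}$-theory with inhomogeneous data for all $n\geq2$, $s\ge1$ and $sp>2$. It assumes $\Gamma\in\MM^{s+1-1/p,p}$, with \emph{arbitrarily large norm}, and
\begin{equation}\label{eq:classes}
\Gamma\in C^1\ \text{ if }\mu=1,\qquad\qquad\Gamma\in C^{1,\mathrm{Dini}}\ \text{ if }\mu=0 .
\end{equation}
No second multiplier condition is needed. The theorem and its dual, Corollary \ref{cor:dual}, cover \eqref{eq:aim2} for all $p$ and \eqref{eq:aim1} for all $p\ne2$.

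As in \cite{MaSh,Br,BS}, we flatten the boundary and perturb the problem in the half space. Only one term of the perturbation is large, namely the one coming from $u\cdot\bn$. The new observation is that its \emph{powers} are small. For $\mu=1$ this rests on a fact familiar from incompressible elasticity: a normal load on a half space causes no tangential motion of its surface. For $\mu=0$ the tangential response is a Riesz transform, and the Dini condition controls the resulting commutator.

\subsection{Sharpness of the boundary regularity}
Theorem \ref{thm:iff} shows that in the classes \eqref{eq:classes} the multiplier condition is also necessary. For every $1<p<\infty$,
\[
\text{\eqref{eq:stokes}, \eqref{eq:navier} has a $W^{2,p}$-solution for every }f\in L^p(\Omega)\quad\Longleftrightarrow\quad\Gamma\in\MM^{3-1/p,p}.
\]
For $p>n/2$ this holds in all $C^1$-domains and for both values of $\mu$, and the condition then reads $\Gamma\in W^{3-1/p,p}$. For instance, a $C^1$-domain in $\R^3$ has $H^2$-regularity exactly when it is of class $H^{5/2}$. Necessity is discussed in \cite{BS} by means of a planar example, with a chart that is a priori $C^{1,1}$. The equivalence fails for Lipschitz domains, since in a cube with $\alpha=0$ the estimate \eqref{eq:aim2} follows by reflection.

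The Dini condition in \eqref{eq:classes} is optimal. For every modulus $\omega$ that is not Dini, Theorem \ref{thm:counter} gives a domain in $\R^3$ of class $C^{1,\omega}\cap\MM^{5/3,3}$ in which \eqref{eq:aim1} with $p=3$ fails for $\mu=0$. In the same domain it holds for $\mu=1$. The construction starts from the logarithmic corner used for the Dirichlet Laplacian in \cite[Chapter 14]{MaSh} and spreads it over a Cantor set.

We do not treat the range $1<s\le2/p$, non-compact friction (see Remark \ref{rem:friction}), or sufficiency for $\mu=1$ in general Lipschitz domains. Necessity is proved for $s=2$ only.

\subsection{The structure of the paper}
Section \ref{sec:prelim} contains the multiplier estimates, the flattening of the boundary and the problem in the half space. The main estimate is proved in Section \ref{sec:div} and the characterisation in Section \ref{sec:nondiv}. Section \ref{sec:counter} gives the counterexample. Appendix \ref{sec:app} records a lemma on compact operators.

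\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Throughout, $1<p<\infty$, $s\geq1$ and
\[
d=n-1,\qquad t=s-1/p.
\]
We write $x=(x',x_n)$ and $\HH=\{x_n>0\}$, and identify $\partial\HH$ with $\R^d$. The balls of radius $r$ about $0$ in $\R^n$ and $\R^d$ are $\BB_r$ and $D_r$, and $\BB_r^+=\BB_r\cap\HH$. Further, $\|\cdot\|_q$ is the $L^q$-norm, $\delta_yV=V(\cdot+y)-V$, $(\nabla u)_{ij}=\partial_ju_i$, and
\[
T(u,\pi)=\nabla u+\mu\nabla u^\top-\pi I .
\]
If $\mu=1$, we always assume that no rigid motion $w\ne0$ satisfies $w\cdot\bn=0$ and $\alpha w=0$ on $\Gamma$. This holds if $\alpha\not\equiv0$ or if $\Omega$ has no continuous rotational symmetry. By the inequalities of Poincar\'e and Korn, we then have for both values of $\mu$
\begin{equation}\label{eq:coercive}
\|w\|_{W^{1,2}(\Omega)}^2\lesssim\int_\Omega T(w,0):\nabla w+\int_\Gamma\alpha|w|^2\qquad\text{if }w\cdot\bn=0 .
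\end{equation}

\subsection{Function spaces}
We use the Sobolev--Slobodeckij spaces $W^{\sigma,p}$ and the Besov spaces $B^\sigma_q:=B^\sigma_{q,q}$. Let $(\Delta_k)_{k\geq0}$ be a Littlewood--Paley decomposition, with the symbol of $\Delta_k$ supported in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$ for $k\ge1$. Put $S_k=\Delta_0+\dots+\Delta_k$, and $S_k=0$ for $k<0$. We need the following standard facts, see \cite{RuSi,Tr}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $\sigma>0$ and $f_k$ has spectrum in $\{|\xi|\lesssim2^k\}$, then $\|\sum f_k\|_{B^\sigma_q}\lesssim\|(2^{k\sigma}f_k)\|_{\ell^q(L^q)}$ and $\|\sum f_k\|_{W^{\sigma,p}}\lesssim\|(2^{k\sigma}f_k)\|_{L^p(\ell^r)}$. Here $r=2$ for integer $\sigma$ and $r=p$ otherwise. For $f_k=\Delta_kf$ these are equivalences.
\item\label{F2} If $W$ has spectrum in $\{|\xi|\le2^{j+1}\}$ and $I$ runs through the dyadic cubes of side $2^{-j}$, then
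\begin{equation}\label{eq:PP}
\sum_I|I|\sup_I|W|^q\lesssim\|W\|_q^q .
\end{equation}
\item\label{F3} On $\R^n$, the Peetre maximal functions $V_j^*(x)=\sup_y(1+2^j|y|)^{-n}|\Delta_jV(x+y)|$ satisfy $\|\sup_j2^{j\sigma}V_j^*\|_p\lesssim\|V\|_{W^{\sigma,p}}$.
\end{enumerate}
On a Lipschitz boundary, $B^\sigma_p(\Gamma)$ is the trace space of $W^{\sigma+1/p,p}(\Omega)$ if $\sigma>0$. It is the dual of $B^{-\sigma}_{p'}(\Gamma)$ if $-1<\sigma<0$, and it is defined by interpolation if $\sigma=0$.

\subsection{Sobolev multipliers}
Let $M(E)$ be the space of pointwise multipliers of a function space $E$, with the operator norm. One has $M(B^t_p)\subset L^\infty$. In this subsection $a$ is a function on $\R^d$, possibly vector-valued, with
\begin{equation}\label{eq:epsA}
\|a\|_\infty\le\eps,\qquad\|a\|_{M(B^t_p)}\le A,\qquad\eps\le A,
\end{equation}
and we set
\[
N(V)=\Big(\sum_{k\ge0}2^{ktp}\|V\Delta_ka\|_p^p\Big)^{1/p}.
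\]
Note that $N$ is a seminorm which is monotone in $|V|$. The next lemma is a Littlewood--Paley version of results in \cite[Chapter 4]{MaSh}. We prove it because we need the precise dependence on $\eps$ and $A$.

\begin{lemma}\label{lem:mult}
Assume \eqref{eq:epsA}.
\begin{enumerate}
\item We have $N(V)\lesssim A\|V\|_{B^t_p}$ and $\|aV\|_{B^t_p}\lesssim N(V)+\eps\|V\|_{B^t_p}$. In particular, the product of two functions satisfying \eqref{eq:epsA} has norm $\lesssim\eps A$ in $M(B^t_p)$.
\item If $1<q<\infty$, $0<\vartheta\le\min\{1,p/q\}$ and $0<\sigma<\vartheta t$, then $\|a\|_{M(B^\sigma_q)}\lesssim\eps^{1-\vartheta}A^\vartheta$.
\item If $sp>2$, there is $\vartheta<1$ such that $a$ has norm $\lesssim\eps^{1-\vartheta}A^\vartheta$ in $M(B^{t-1}_p)$ and in $M(B^{\pm1/2}_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a_k=\Delta_ka$ and $V_j=\Delta_jV$. Translations do not change multiplier norms, so
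\begin{equation}\label{eq:conv}
\|\kappa*a\|_{M(B^t_p)}\le\|\kappa\|_1A .
\end{equation}
Let $I$ be a cube of side $2^{-j}$, where $0\le j\le k-2$. Choose $W_I$ with spectrum in $\{|\xi|\le2^j\}$, with $|W_I|\ge1$ on $I$ and $\|W_I\|_p\lesssim|I|^{1/p}$. The spectrum of $a_kW_I$ lies in $\{|\xi|\approx2^k\}$. Hence
\[
2^{kt}\|a_k\|_{L^p(I)}\lesssim\|a_kW_I\|_{B^t_p}\lesssim A2^{jt}|I|^{1/p}.
\]
The resulting bound for $a_k$ is trivial for $j\in\{k-1,k\}$. Combine it with $|a_k|\lesssim\eps$ and H\"older's inequality. For $j\le k$ and every $W$ satisfying \eqref{eq:PP}, we obtain
\begin{equation}\label{eq:morrey}
\|a_kW\|_q\lesssim\eps^{1-\vartheta}A^\vartheta2^{(j-k)\vartheta t}\|W\|_q,\qquad0<\vartheta\le\min\{1,p/q\}.
\end{equation}
The same proof applies if $\Delta_k$ is replaced by another smooth symbol $\phi(2^{-k}\xi)$ with the same support.

Since $aV=\sum_j(S_ja)V_j+\sum_ka_kS_{k-1}V$, \ref{F1} gives for $\sigma>0$
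\[
\|aV\|_{B^\sigma_q}\lesssim\eps\|V\|_{B^\sigma_q}+\big\|\big(2^{k\sigma}\|a_kS_{k-1}V\|_q\big)\big\|_{\ell^q}.
\]
Now \eqref{eq:morrey} and Young's inequality for sequences prove (b). The second inequality in (a) follows as well, because for fixed $l$
\begin{equation}\label{eq:tail}
\big\|\big(2^{kt}\|V-S_{k-l}V\|_p\big)\big\|_{\ell^p}\lesssim\|V\|_{B^t_p}.
\end{equation}

For the first inequality put $V^k=S_{k-4}V$. By \eqref{eq:tail} it suffices to estimate
\[
a_kV^k=\Delta_k(aV)-\Delta_k\big(a(V-V^k)\big)-[\Delta_k,V^k]\tilde a_k,\qquad\tilde a_k=\sum_{|i-k|\le2}a_i .
\]
The first term is controlled by $A\|V\|_{B^t_p}$, and the second by \eqref{eq:tail}. Let $h_k$ be the kernel of $\Delta_k$. By \eqref{eq:morrey} and Bernstein's inequality, the $L^p$-norm of the commutator is at most
\[
\sum_{j\le k-4}\int|h_k(y)|\,\|\tilde a_k\,\delta_yV_j\|_p\dd y\lesssim A\sum_{j\le k-4}2^{(j-k)(t+1)}\|V_j\|_p .
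\]
Young's inequality finishes the proof of the first bound. For a second function $b$ satisfying \eqref{eq:epsA} we get $\|abV\|_{B^t_p}\lesssim\eps N(V)+\eps\|bV\|_{B^t_p}\lesssim\eps A\|V\|_{B^t_p}$.

In (c) we have $t>1/2$ and $tp>1$. So (b) applies to $B^{1/2}_2$, to $B^{t-1}_p$ if $t>1$, and to $B^{1-t}_{p'}$ if $t<1$. Duality gives the spaces of negative order. For $t=1$ we interpolate between $B^{\pm\sigma}_p$ with small $\sigma>0$.
\end{proof}

Let $R=\nabla'(-\Delta')^{-1/2}$ be the Riesz transform on $\R^d$, and put
\[
\mathcal Rg=\Big(-\frac{1-\mu}2Rg,\ g\Big),\qquad[a]=\int_0^4\frac{\omega_a(r)}r\dd r,
\]
where $\omega_a$ is the modulus of continuity of $a$. The following estimate replaces smallness.

\begin{lemma}\label{lem:square}
Let $a:\R^d\to\R^n$ satisfy \eqref{eq:epsA}, let $\chi\in C^\infty_c(D_2)$, and put $Lg=a\cdot\chi\mathcal R(\chi g)$. As operators on $B^t_p$,
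\[
\|L\|\lesssim A,\qquad\|L^2\|\lesssim A\big(\eps+(1-\mu)[a]\big),
\]
where the last term is absent for $\mu=1$.
\end{lemma}

\begin{proof}
The first bound holds because $R$ is bounded on $B^t_p$. Let $b$ be a component of $a$ and let $\mathsf k(y)=\omega_a(|y|)|y|^{-d}1_{D_4}(y)$. Commuting $b$ with $R$ gives the pointwise bound
\begin{equation}\label{eq:comm}
|\chi R(\chi bV)|\lesssim\eps|\chi R(\chi V)|+\mathsf k*|V| .
\end{equation}
By Minkowski's inequality and Lemma \ref{lem:mult}(a),
\[
N(\mathsf k*|V|)\le\int\mathsf k(y)N\big(V(\cdot-y)\big)\dd y\lesssim A[a]\,\|V\|_{B^t_p}.
\]
As $N$ is monotone, it follows that $N(\chi\mathcal R(\chi Lg))\lesssim A(\eps+(1-\mu)[a])\|g\|_{B^t_p}$. Lemma \ref{lem:mult}(a) also gives $\|L^2g\|_{B^t_p}\lesssim N(\chi\mathcal R(\chi Lg))+\eps\|Lg\|_{B^t_p}$, and the claim follows.
\end{proof}

\subsection{Parametrisation of domains}\label{sec:para}

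\begin{definition}
We write $\Gamma\in\MM^{s+1-1/p,p}$ if, near each boundary point and after a rigid motion, $\Omega$ is the epigraph of a Lipschitz function $\varphi$ with $\nabla\varphi\in M(B^t_p(\R^d))$. If these multiplier norms are at most $\delta$, we write $\Gamma\in\MM^{s+1-1/p,p}(\delta)$. The domain is of class $C^{1,\mathrm{Dini}}$ if its charts satisfy $[\nabla\varphi]<\infty$.
\end{definition}

These are the classes of \cite{MaSh,BS}. For integer $t$ we use the trace space $B^t_p$ in place of $W^{t,p}$.

\begin{lemma}\label{lem:ext}
Let $\psi$ be Lipschitz and supported in $D_4$, and let $\nabla\psi$ satisfy \eqref{eq:epsA}. Then $\psi$ has an extension $\Psi$ to $\R^n$ with $\|\Psi\|_{W^{1,\infty}}\lesssim\eps$ and
\[
\|\nabla\Psi\|_{M(W^{\sigma,p}(\R^n))}\lesssim\eps^{1-\vartheta}A^\vartheta\qquad\text{for }0<\vartheta\le1,\quad0\le\sigma<\vartheta t+1/p .
\]
\end{lemma}

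\begin{proof}
Take an even Schwartz function $\varrho$ on $\R$ with $\varrho(0)=1$ and spectrum in $[-1,1]$. Put
\[
\Psi=\sum_k\varrho(2^kx_n)\Delta_k\psi(x'),
\]
and let $b_k$ be the gradient of the $k$-th term. The partial sums of $\sum b_k$ are $O(\eps)$. For the tangential components this follows by summation by parts, and for the normal one from $\sum_k|\varrho'(2^kx_n)|\lesssim1$. This settles $\sigma=0$.

For $\sigma>0$ and a function $V$ on $\R^n$, write
\[
V\nabla\Psi=\sum_j\Big(\sum_{k\le j}b_k\Big)\Delta_jV+\sum_kb_kS_{k-1}V .
\]
By \ref{F1}, the first sum has norm $\lesssim\eps\|V\|_{W^{\sigma,p}}$, and the second has norm $\lesssim\|\sum_k2^{k\sigma}|b_kS_{k-1}V|\|_p$. Since $\varrho$ decays rapidly,
\[
|b_kS_{k-1}V|\lesssim\frac{\beta_k(x')}{1+2^k|x_n|},\qquad\beta_k=\big(|\nabla\Delta_k\psi|+2^k|\Delta_k\psi|\big)\sum_{j<k}V_j^*(\cdot,0).
\]
Splitting the $x_n$-axis dyadically and using Young's inequality, we find
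\[
\Big\|\sum_k2^{k\sigma}|b_kS_{k-1}V|\Big\|_p^p\lesssim\sum_k2^{k(\sigma p-1)}\|\beta_k\|_p^p .
\]
The function $V_j^*$ changes only by a bounded factor over distances $2^{-j}$. Hence $V_j^*(\cdot,0)$ satisfies \eqref{eq:PP}, and \eqref{eq:morrey} applies to each term of $\beta_k$. Since $\sigma-1/p<\vartheta t$, the last sum is at most a constant times $(\eps^{1-\vartheta}A^\vartheta)^p$ times
\[
\sum_j2^{j(\sigma p-1)}\|V_j^*(\cdot,0)\|_p^p\lesssim\sum_j\int_{\{2^{-j-1}<x_n<2^{-j}\}}(2^{j\sigma}V_j^*)^p\lesssim\|V\|_{W^{\sigma,p}}^p .
\]
The last step is \ref{F3}.
\end{proof}

We now flatten the boundary. Suppose that $sp>2$ and $\Gamma\in\MM^{s+1-1/p,p}$, and that either $\Gamma\in C^1$ or $\Gamma\in\MM^{s+1-1/p,p}(\delta)$ with small $\delta$. Fix $x_0\in\Gamma$ and a chart near $x_0$, with vertical unit vector $e$. Take the tangent plane at $x_0$ in the first case, and the horizontal plane through $x_0$ in the second. Move this plane to $\partial\HH$ and $x_0$ to $0$, so that $e\cdot e_n>0$.

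Near $0$ the boundary is then $\{y+\psi_0(y)e:y\in\partial\HH\}$. Up to an affine change of variables, $\psi_0$ is the chart minus an affine function. Dilate the domain by $1/r$ and put $\psi=\zeta r^{-1}\psi_0(r\,\cdot)$, where $\zeta\in C_c^\infty(D_4)$ equals $1$ on $D_3$.

The norm of $\nabla\psi$ in $M(B^t_p)$ is bounded uniformly in $r\le1$. For the dilation, note that a bounded multiplier is uniformly bounded for the norms $\|V\|_{\dot B^t_p}+r^{-t}\|V\|_p$. For the cut-off, use \eqref{eq:conv} and the identity
\begin{equation}\label{eq:cut}
w=\phi*w+\kappa*\nabla w ,
\end{equation}
valid for suitable $\phi\in C^\infty_c$ and $\kappa\in L^1$ with arbitrarily small supports.

Thus $\nabla\psi$ satisfies \eqref{eq:epsA}. In the $C^1$ case, $A$ is fixed and $\eps\to0$ as $r\to0$. If $\Gamma\in C^{1,\mathrm{Dini}}$, then also $[\nabla\psi]\to0$. In the second case we can take $\eps=A\lesssim\delta$. In either case, both $\eps A$ and
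\[
\eta:=\eps^{1-\vartheta}A^\vartheta
\]
are as small as we wish. Here $\vartheta<1$ is fixed so that Lemma \ref{lem:mult}(c) holds and Lemma \ref{lem:ext} applies for $0\le\sigma\le s-1$.

The map $\Phi(x)=x+\Psi(x)e$ is bi-Lipschitz, and it maps $\BB_2^+$ onto the part of the dilated domain in $\Phi(\BB_2)$. By a Neumann series, $\nabla\Phi$ is invertible in $M(W^{\sigma,p})$ for $\sigma=s-1,s-2,\ldots\geq0$. The chain rule and induction then show that $u\mapsto u\circ\Phi$ is an isomorphism of $W^{s,p}$ and of $W^{s-1,p}$.

Let $J=\det\nabla\Phi$ and $\mathsf C=J(\nabla\Phi)^{-\top}=JI-\nabla\Psi\otimes e$. On $\partial\HH$ we have
\[
\mathsf Ce_n=e_n+a,\qquad a=(e'\cdot\nabla\psi)e_n-(e\cdot e_n)(\nabla\psi,0),\qquad\bn\circ\Phi=-\frac{e_n+a}{\varsigma},
\]
where $\varsigma=|e_n+a|$ is the surface element. Up to constants, $a$ satisfies the same bounds as $\nabla\psi$. By Lemma \ref{lem:mult}(a), $(\varsigma^2-1)^2$ is small in $M(B^t_p)$, so the binomial series gives $\varsigma^{\pm1}\in M(B^t_p)$.

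Consequently $\Phi$ locally identifies $B^t_p$, $B^{t-1}_p$ and $B^{\pm1/2}_2$ on $\Gamma$ with the same spaces on $\R^d$, and $\bn$ is a multiplier of each of them.

\subsection{The problem in the half space}
For $\mathcal O=\Omega$ or $\mathcal O=\HH$ we use the spaces
\begin{align*}
X^{s,p}&=W^{s,p}(\mathcal O)\times W^{s-1,p}(\mathcal O)\times B^{t-1}_p(\partial\mathcal O)&&\ni\ \bx=(u,\pi,\lambda),\\
Y^{s,p}&=W^{s-1,p}(\mathcal O)^3\times B^t_p(\partial\mathcal O)\times B^{t-1}_p(\partial\mathcal O)&&\ni\ \by=(F,f,h,g,G).
\end{align*}
We call $\bx$ a solution with data $\by$ if $\Div u=h$, $u\cdot\bn=g$ and
\begin{equation}\label{eq:weak}
\int_{\mathcal O}\big(T(u,\pi)+F\big):\nabla w+\langle\alpha u-G-\lambda\bn,w\rangle_{\partial\mathcal O}=\int_{\mathcal O}f\cdot w
\end{equation}
for all compactly supported Lipschitz fields $w$ on $\R^n$. This says that $-\Div(T+F)=f$ and that the tangential part of $(T+F)\bn+\alpha u-G$ vanishes. Its normal component is $\lambda$. For $s=1$ this is equivalent to the usual formulation with tangential test functions, because $w\mapsto w\cdot\bn$ is onto the trace space.

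\begin{lemma}\label{lem:half}
Let $\mathcal O=\HH$ and $\alpha=0$. There is a linear operator $\mathcal S$ on compactly supported data, independent of $s$ and $p$, with the following properties.
\begin{enumerate}
\item A compactly supported solution with compactly supported data $\by$ equals $\mathcal S\by$.
\item For $\chi\in C^\infty_c(\R^n)$, the operator $\chi\mathcal S\chi:Y^{s,p}\to X^{s,p}$ is bounded. Its restriction to data $(0,f,0,0,0)$ is compact.
\item The velocity of $\mathcal S(0,0,0,g,0)$ has trace $-\mathcal Rg$.
\item If $n\ge3$, $g=0$ and $G$ is a function, then the velocity $v$ of $\mathcal S\by$ satisfies
\[
|v(x)|\lesssim\int_{\HH}\Big(\frac{|F|+|h|}{|x-y|^{n-1}}+\frac{|f|}{|x-y|^{n-2}}\Big)\dd y+\int_{\partial\HH}\frac{|G|}{|x-y|^{n-2}}\dd y .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be the Poisson extension of $-g$, and put
\[
v^g=\mathcal RH-\frac{1+\mu}2x_n\nabla H,\qquad\theta^g=-(1+\mu)\partial_nH .
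\]
Since $\partial_nH=-(-\Delta')^{1/2}H$, this pair solves the homogeneous Stokes system. On $\partial\HH$ it satisfies $v^g=-\mathcal Rg$ and
\[
\partial_n(v^g)'+\mu\nabla'v^g_n=\Big(\frac{1-\mu}2-\frac{1+\mu}2+\mu\Big)\nabla'H=0 .
\]

If $g=0$, reflect $v'$ and the pressure evenly and $v_n$ oddly. This turns \eqref{eq:weak} into a Stokes system on $\R^n$ with the reflected data and the surface force $2G'$. Solve it by convolution with the fundamental solution. Let the velocity and pressure of $\mathcal S\by$ be the sums of these two contributions, and define $\lambda$ by \eqref{eq:weak} with $w=w_ne_n$. Then (c) and (d) hold.

For (a), subtract $(v^g,\theta^g)$, reflect, and apply Liouville's theorem. If $n=2$, the convolution decays because the total force vanishes, as one sees by testing with $w=e_1$.

For $s=1$, boundedness in (b) follows from the Calder\'on--Zygmund theorem, the mapping properties of the Poisson integral, and the trace theorem for $L^p$-fields with divergence in $L^p$. For integer $s\geq2$, note that $\mathcal S$ commutes with tangential derivatives. The normal derivatives are then obtained successively from the equations, and $\lambda$ is an ordinary trace. Real interpolation gives all other $s$. The same argument shows that $f\in W^{s-1,p}$ alone produces a solution locally in $X^{s+1,p}$, which gives compactness.
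\end{proof}

\section{The problem in divergence form}\label{sec:div}

In this section we consider
\begin{equation}\label{eq:div}
\begin{aligned}
&-\Div T(u,\pi)=\Div F,\qquad\Div u=h&&\text{in }\Omega,\\
&u\cdot\bn=g,\qquad\big((T(u,\pi)+F)\bn\big)_\tau+\alpha u_\tau=G_\tau&&\text{on }\Gamma,
\end{aligned}
\end{equation}
in the sense of \eqref{eq:weak} with $f=0$. The pressure is normalised to have mean zero.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $1<p<\infty$, $s\ge1$ and $sp>2$. Let $\Omega$ be a bounded Lipschitz domain with $\Gamma\in\MM^{s+1-1/p,p}$, and suppose that one of the following holds:
\begin{enumerate}
\item $\mu=1$ and $\Gamma\in C^1$;
\item $\Gamma\in C^{1,\mathrm{Dini}}$;
\item $\Gamma\in\MM^{s+1-1/p,p}(\delta)$ for a sufficiently small $\delta=\delta(n,s,p)$.
\end{enumerate}
Let $0\le\alpha\in L^1(\Gamma)$ be a compact multiplier from $B^t_p(\Gamma)$ to $B^{t-1}_p(\Gamma)$. Then for all $F,h\in W^{s-1,p}(\Omega)$, $g\in B^t_p(\Gamma)$ and $G\in B^{t-1}_p(\Gamma)$ with $\int_\Omega h=\int_\Gamma g$, problem \eqref{eq:div} has a unique solution in $X^{s,p}$, and
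\begin{equation}\label{eq:main}
\|u\|_{W^{s,p}(\Omega)}+\|\pi\|_{W^{s-1,p}(\Omega)}\lesssim\|F\|_{W^{s-1,p}(\Omega)}+\|h\|_{W^{s-1,p}(\Omega)}+\|g\|_{B^t_p(\Gamma)}+\|G\|_{B^{t-1}_p(\Gamma)} .
\end{equation}
\end{theorem}

\begin{remark}
Condition (c) is the hypothesis of \cite{BS}. Our range contains that of \cite[Theorem 3.1]{BS}, except for the energy case $(s,p)=(1,2)$ and, when $n=2$, the line $sp=2$. If $sp>n$, then $B^t_p(\R^d)$ is an algebra of H\"older continuous functions. In that case the only assumption on $\Gamma$ is that its charts lie in $B^{s+1-1/p}_p$, and (b) holds automatically.
\end{remark}

\begin{remark}
Conditions (a) and (b) do not imply (c). Theorem \ref{thm:counter} shows this for (a). For (b), let $sp<n$, $0\ne\phi\in C_c^\infty(\{1<|x|<2\})$, $r_j=4^{-j}$ and $K_j=r_j^{-1}$, and consider
\[
\varphi(x)=\Lambda\sum_{j\ge1}r_jK_j^{-1-t}\phi(x/r_j)\sin(K_jx_1/r_j).
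\]
Then $\nabla\varphi$ is H\"older continuous. By scaling and Hardy's inequality, its multiplier norm on every neighbourhood of $0$ is comparable to $\Lambda$, which is arbitrary.
\end{remark}

\begin{remark}\label{rem:friction}
If $sp>n$, every bounded multiplier $\alpha:B^t_p\to B^{t-1}_p$ is compact. Indeed, Lemma \ref{lem:mult}(c) shows that its norm is comparable to $\|\alpha\|_{B^{t-1}_p}$, and smooth functions are dense in that space. For $sp\le n$, the theorem of \cite{BS} is stated for all bounded multipliers $\alpha$. The friction term is absorbed in the proof there, which seems to require smallness or compactness. We make no claim about the non-compact case.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work simultaneously in $X_1=X^{s,p}$, $Y_1=Y^{s,p}$ and in $X_0=X^{1,2}$, $Y_0=Y^{1,2}$. Call an operator \emph{consistent} if it is bounded on both levels and its two versions agree on the intersection.

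\emph{Step 1: a single chart.} We use the notation of Section \ref{sec:para}. Let $\bx$ be a solution with $\alpha=0$ and data $\by$, both supported in $\Phi(\BB_1)$. By a change of variables, $\hat\bx=(v,\theta,\hat\lambda)=\bx\circ\Phi$ solves the half-space problem with data $\hat\by+\mathcal E_0\hat\bx+\mathcal E_1\hat\bx$, where
\begin{equation}\label{eq:transformed}
\begin{aligned}
\hat\by&=\big((F\circ\Phi)\mathsf C,\ Jf\circ\Phi,\ Jh\circ\Phi,\ \varsigma g\circ\Phi,\ \varsigma G\circ\Phi\big),\\
\mathcal E_0\hat\bx&=\big((T(u,\pi)\circ\Phi)\mathsf C-T(v,\theta),\ 0,\ (I-\mathsf C):\nabla v,\ 0,\ -\hat\lambda a\big),\\
\mathcal E_1\hat\bx&=\big(0,\ 0,\ 0,\ a\cdot v,\ 0\big).
\end{aligned}
\end{equation}
Here $(\nabla u)\circ\Phi=\nabla v(\nabla\Phi)^{-1}$. Take $\chi\in C^\infty_c(\BB_2)$ equal to $1$ on $\BB_1$, and put $\mathcal K_i=\chi\mathcal S\chi\mathcal E_i$ and $\mathcal K=\mathcal K_0+\mathcal K_1$. Lemma \ref{lem:half}(a) gives
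\[
(I-\mathcal K)\hat\bx=\chi\mathcal S\chi\hat\by .
\]
Lemmas \ref{lem:mult}(c) and \ref{lem:ext} show that $\|\mathcal K\|\lesssim\eta$ on $X_0$, and that $\|\mathcal K_0\|\lesssim\eta$ and $\|\mathcal K_1\|\lesssim A$ on $X_1$. In case (c), $\mathcal K$ is therefore a contraction on both levels.

In cases (a) and (b), Lemma \ref{lem:half}(c) gives
\[
\mathcal K_1^3\hat\bx=\chi\mathcal S\chi\big(0,0,0,L^2(a\cdot v),0\big).
\]
By Lemma \ref{lem:square}, we have on $X_1$
\[
\|\mathcal K^3\|\lesssim A^2\big(\eps+(1-\mu)[a]\big)+\eta(1+A)^2 .
\]
As $A$ is fixed, the right-hand side tends to $0$ with the size $r$ of the chart.

In all cases we can thus fix a chart for which $\sum_k\mathcal K^k$ converges on both levels. Its sum is consistent, and
\begin{equation}\label{eq:local}
\hat\bx=(I-\mathcal K)^{-1}\chi\mathcal S\chi\hat\by .
\end{equation}
A small interior ball can be translated into $\BB_1^+$. There \eqref{eq:local} holds with $\Phi=\mathrm{id}$ and $\mathcal K=0$.

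\emph{Step 2: the friction.} Let $\tilde\alpha$ be $\alpha$, localised to a chart and pulled back to $\R^d$. By compactness, the operators $(1-S_k)\tilde\alpha:B^t_p\to B^{t-1}_p$ tend to zero in norm. By duality, they are uniformly bounded from $B^{1-t}_{p'}$ to $B^{-t}_{p'}$. By complex interpolation, they tend to zero as operators from $B^{1/2}_2$ to $B^{-1/2}_2$. Since $\tilde\alpha$ has compact support, $S_k\tilde\alpha$ is compact between these spaces. So $\alpha$ is a compact multiplier on the level $X_0$ too.

\emph{Step 3: a parametrix.} Cover $\overline\Omega$ by finitely many of the patches from Step 1, and take a subordinate smooth partition of unity. Let $\xi$ be one of its members, and let $\bx$ solve \eqref{eq:div} on either level. Then $\xi\bx$ is a solution without friction, with data
\[
\xi\by+\big(-u\otimes\nabla\xi-\mu\nabla\xi\otimes u,\ -(T(u,\pi)+F)\nabla\xi,\ u\cdot\nabla\xi,\ 0,\ -\xi\alpha u\big).
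\]
Apply \eqref{eq:local}, transform back, multiply by a cut-off equal to $1$ on the support of $\xi$, and sum over the partition. We obtain consistent operators $P:Y_i\to X_i$ and $K:X_i\to X_i$ such that every solution satisfies
\begin{equation}\label{eq:parametrix}
\bx+K\bx=P\by .
\end{equation}
The operator $K$ is compact on both levels. For the term $T(u,\pi)\nabla\xi$ this follows from Lemma \ref{lem:half}(b), for $\xi\alpha u$ from Step 2, and for the other terms from Rellich's theorem.

\emph{Step 4: conclusion.} On the level $X_0$, the problem has a unique normalised solution for all compatible data. To see this, remove $g$ and $h$ by extending $g\bn\in B^{1/2}_2(\Gamma)$ and applying Bogovski\u\i's operator \cite[Chapter III]{Ga}. The Lax--Milgram lemma and \eqref{eq:coercive} then give $u$. The functions $\pi$ and $\lambda$ are the Lagrange multipliers of the two constraints.

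Restrictions of smooth functions are dense in $X_0$ and in $X_1$, so Lemma \ref{lem:two} applies to $K$. If $\bx\in X_1$ is a normalised solution with zero data, then \eqref{eq:parametrix} and Lemma \ref{lem:two} give $\bx\in X_0$. Hence $\bx=0$. This proves uniqueness. Together with \eqref{eq:parametrix} and the compactness of $K$, it yields the a priori bound $\|\bx\|_{X_1}\lesssim\|\by\|_{Y_1}$ by the usual contradiction argument.

Finally, for compatible data in $Y_0\cap Y_1$, the solution in $X_0$ belongs to $X_1$, again by \eqref{eq:parametrix} and Lemma \ref{lem:two}. Such data are dense among the compatible data in $Y_1$, so the a priori bound gives existence in general.
\end{proof}

\begin{corollary}\label{cor:dual}
Let $1<p<2$, and suppose that the assumptions of Theorem \ref{thm:main} hold for the pair $(1,p')$. Then its conclusion holds for $(1,p)$.
\end{corollary}

\begin{proof}
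Consider the symmetric form that maps $(u,\pi,\lambda)$ and $(w,q,\kappa)$ to
\[
\int_\Omega\big(T(u,0):\nabla w-\pi\Div w-q\Div u\big)+\langle\alpha u,w\rangle-\langle\lambda,w\cdot\bn\rangle-\langle\kappa,u\cdot\bn\rangle .
\]
It is bounded on $X^{1,p'}\times X^{1,p}$. Factor out the vector $(0,1,-1)$ from both spaces. Every functional on $W^{1,p}(\Omega)$ is represented by a pair $(F,G)$. So Theorem \ref{thm:main} says that the form induces an isomorphism of the first quotient onto the dual of the second. Its adjoint is an isomorphism as well, which is the claim.
\end{proof}

\section{The problem in non-divergence form}\label{sec:nondiv}

For $s\geq2$ the condition $sp>2$ is automatic, so the following holds for all $1<p<\infty$.

\begin{corollary}\label{cor:nondiv}
Let $s\ge2$. Under the assumptions of Theorem \ref{thm:main}, let $f\in W^{s-2,p}(\Omega)$. Then the problem
\[
-\Div T(u,\pi)=f,\quad\Div u=h\quad\text{in }\Omega,\qquad u\cdot\bn=g,\quad(T(u,\pi)\bn)_\tau+\alpha u_\tau=G_\tau\quad\text{on }\Gamma
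\]
has a unique solution. It satisfies \eqref{eq:main} with $\|f\|_{W^{s-2,p}}$ in place of $\|F\|_{W^{s-1,p}}$.
\end{corollary}

\begin{proof}
Write $f=\Div F$ with $\|F\|_{W^{s-1,p}}\lesssim\|f\|_{W^{s-2,p}}$, and replace $G$ by $G+F\bn$.
\end{proof}

We turn to the converse.

\begin{theorem}\label{thm:iff}
Let $n\ge2$ and $1<p<\infty$. Let $\Omega$ be a bounded $C^1$-domain and let $\alpha\geq0$ be Lipschitz. Suppose that $\mu=1$, or $p>n/2$, or $\Gamma\in C^{1,\mathrm{Dini}}$. Then the following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
\item For every $f\in L^p(\Omega)$, problem \eqref{eq:stokes}, \eqref{eq:navier} has a solution in $W^{2,p}(\Omega)\times W^{1,p}(\Omega)$.
\item $\Gamma\in\MM^{3-1/p,p}$.
\end{enumerate}
In this case the solution is unique and \eqref{eq:aim2} holds. For $p>n/2$, condition {\rm(ii)} means that the charts belong to $W^{3-1/p,p}$.
\end{theorem}

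\begin{proof}
Corollary \ref{cor:nondiv} shows that (ii) implies (i), uniqueness and \eqref{eq:aim2}. Assume (i). Here $t=2-1/p\in(1,2)$. By the open mapping theorem, solutions can be chosen so that \eqref{eq:aim2} holds.

Fix a boundary point. We may assume that it is $0$ and that $\Omega=\{x_n>\varphi(x')\}$ nearby, with $\nabla\varphi(0)=0$. For a small disc $D\subset\R^d$ with centre $y_0$ and radius $\rho$, put
\[
\varphi_D=\frac{\varphi(y_0+\rho\,\cdot)-\varphi(y_0)}\rho,\qquad a_D=\nabla\varphi_D,\qquad\Phi_D(x)=\big(x',x_n+\varphi_D(x')\big).
\]
Let $\Omega_D$ be the correspondingly translated and dilated domain. We write $D\to0$ if $y_0\to0$ and $\rho\to0$. In this limit $a_D\to0$ locally uniformly.

Let $f\in L^p(\HH)$ be supported in $\BB_2$. By rescaling we get a solution $(u,\pi)$ in $\Omega_D$, with force $f\circ\Phi_D^{-1}$ and friction of size $O(\rho)$, such that
\begin{equation}\label{eq:scaled}
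\|\nabla^2u\|_p+\|\nabla\pi\|_p\lesssim\|f\|_p .
\end{equation}
Put $v=u\circ\Phi_D$, $Q=(\nabla u)\circ\Phi_D$ and $\theta=\pi\circ\Phi_D$, and normalise $\theta$ to have mean zero on $\BB_1^+$. All constants below are independent of $D$.

\emph{Step 1: blow-up for $n\geq3$.} Let $V\in B^t_p(\R^d)$ be supported in $D_1$, with norm at most $1$, and let $i\le d$. Choose a field in $W^{2,p}(\HH)$, supported in $\BB_{3/2}$, with trace $Ve_i$ and with $x_n$-derivative $-(\partial_iV)e_n$ on $\partial\HH$. Its divergence lies in $W^{1,p}_0(\BB_2^+)$ and has mean zero. Correcting it by Bogovski\u\i's operator, we obtain a solenoidal field $z$ supported in $\overline{\BB_2}$ with
\[
\|z\|_{W^{2,p}}\lesssim1,\qquad z=Ve_i\quad\text{and}\quad\partial_nz'=0\quad\text{on }\partial\HH .
\]
Take $f=-\Delta z$. We claim that, uniformly in $V$ as $D\to0$,
\begin{equation}\label{eq:blowup}
\|(v,Q,\theta)\|_{W^{1,p}(\BB_{10}^+)}\lesssim1,\qquad\|v-z\|_{W^{1,p}(\BB_{10}^+)}+\|\theta\|_{L^p(\BB_{10}^+)}\to0 .
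\end{equation}

First, $\|u\|_{L^r(\Omega_D)}\lesssim1$ for some finite $r$. If $2p<n$, this follows from \eqref{eq:aim2} and Sobolev's embedding, with $r=np/(n-2p)$. If $2p\geq n$, it follows from the energy estimate, with $r=2n/(n-2)$. Both estimates are scale invariant. With \eqref{eq:scaled}, we see that $v,Q,\theta$ are bounded in $W^{1,p}(\BB_R^+)$ for each $R$.

Consider any sequence of discs $D\to0$ and of functions $V$. Along a subsequence, $v,Q,\theta$ and their traces converge in $L^p_{\rm loc}$, and $z$ converges weakly in $W^{2,p}$. The limit of $(v-z,\theta)$ solves the homogeneous half-space problem, with velocity in $L^r(\HH)$. After reflection this velocity is biharmonic on $\R^n$, so it vanishes. Then so does the normalised pressure. This proves \eqref{eq:blowup}.

\emph{Step 2: the case $2p>n$.} Solutions are now H\"older continuous. We show that their values at $0$ span the tangent plane. For $n\geq3$, take $y_0=0$ and $V(0)\ne0$. Then \eqref{eq:blowup} and equicontinuity give $v(0)\to V(0)e_i$.

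For $n=2$, suppose that all solutions vanish at $0$. Take $y_0=0$ and $f\in C_c^\infty(\BB_2^+)$ with $\int f_1\ne0$. By \eqref{eq:coercive}, $u(0)=0$ and \eqref{eq:scaled},
\[
\|\nabla u\|_2^2\lesssim\|v\|_{L^\infty(\BB_2^+)}\lesssim\|\nabla u\|_2+1 .
\]
Let $\rho\to0$ and reflect. We obtain a Stokes flow on $\R^2$ with square-integrable gradient, whose force $\bar f$ has non-zero integral. The Fourier transform of its vorticity has modulus $|\xi|^{-2}|\xi\times\widehat{\bar f}(\xi)|$. This is not square-integrable near $0$, a contradiction.

So there are solutions whose traces $U^1,\dots,U^d$, regarded as functions of $x'$, have linearly independent horizontal parts near $0$. The equations $\nabla\varphi\cdot(U^l)'=U^l_n$ express $\nabla\varphi$ as a smooth function of these traces.

By the chain rule, $\nabla U^l$ is a sum of terms $\tilde Q$ and $\tilde Q\,\partial_i\varphi$, where $\tilde Q\in B^{t-1}_p$ is the trace of a derivative of a solution. Since $2p>n$, we have $B^{t-1}_p\subset L^q$ for some $q>\max\{d,p\}$. Hence $U^l$ and $\nabla\varphi$ lie locally in $W^{1,q}$. This space multiplies $L^p$ and $W^{1,p}$, and therefore $B^{t-1}_p$. Thus $U^l\in B^t_p$ locally. Since $tp>d$, the space $B^t_p$ is a multiplier algebra which is stable under smooth functions. We conclude that $\nabla\varphi\in B^t_p$ near $0$, which is (ii).

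\emph{Step 3: pointwise approximation for $2p\le n$.} Now $n\geq3$. In the setting of Step 1, we claim that there is $W\in B^t_p(\R^d)$, supported in $D_2$, with
\begin{equation}\label{eq:dom}
|v'-Ve_i|\le W\quad\text{on }D_1,\qquad\|W\|_{B^t_p}\to0\quad\text{as }D\to0,\text{ uniformly in }V .
\end{equation}

Let $m=|v|+|Q|+|\theta|$. It is bounded in $W^{1,p}(\BB_{10}^+)$. Choose cut-offs with $1_{\BB_3}\le\xi\le1_{\BB_4}\le\tilde\xi\le1_{\BB_5}$. For $x\in\partial\HH$ put
\[
W_0(x)=\tilde\xi(x)\Big(1+\int_\HH\frac{(\tilde\xi m)(y)}{|x-y|^{n-1}}\dd y+\int_{\partial\HH}\frac{(\tilde\xi m)(y)}{|x-y|^{n-2}}\dd y\Big).
\]
The two integrals are Riesz potentials of order one of functions in $W^{1,p}(\R^n)$ and $B^{t-1}_p(\R^d)$, the first after even reflection. Hence $\|W_0\|_{B^t_p}\lesssim1$.

We apply the change of variables \eqref{eq:transformed} with $\Phi_D$, which needs only a Lipschitz chart. It shows that $(v-z,\theta)$ locally solves the half-space problem with zero volume force and with
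\[
|F|+|h|\le o(1)m,\qquad|G|\le o(1)m,\qquad g=-a_D\cdot v' .
\]
Multiplying by $\xi$ produces further data. They are supported in $\BB_4\setminus\BB_3$ and tend to zero in $L^1$ by \eqref{eq:blowup}. Parts (a), (c) and (d) of Lemma \ref{lem:half} now give
\[
|v'-Ve_i|\le o(1)W_0+(1-\mu)|R(\xi a_D\cdot v')|\qquad\text{on }D_1 .
\]
This proves \eqref{eq:dom} for $\mu=1$.

Let $\mu=0$, so that $\Gamma\in C^{1,\mathrm{Dini}}$. Both $\xi v'$ and $R(\xi v')$ are convolutions of $\nabla'(\xi v')=O(\tilde\xi m)$ with kernels of size $|y|^{1-d}$. So they are $O(W_0)$ on $D_4$. As in \eqref{eq:comm}, we obtain on $D_1$
\[
|R(\xi a_D\cdot v')|\lesssim o(1)W_0+\mathsf k*W_0,\qquad\mathsf k(y)=\omega_{\nabla\varphi}(\rho|y|)|y|^{-d}1_{D_5}(y).
\]
The Dini condition gives $\|\mathsf k\|_1\to0$, and \eqref{eq:dom} follows.

\emph{Step 4: absorption.} We use a supremum over small discs, in the manner of Simon \cite{Si}. Fix $r_0>0$ small and a truncation parameter $\kappa>0$. Call $k\geq0$ admissible for $D$ if $2^{-k}\rho\geq\kappa$, and put
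\[
N_D(V)=\Big(\sum_{k\text{ admissible}}2^{ktp}\sup_{|y|\le2^{-k}}\|V\delta_y^2a_D\|_p^p\Big)^{1/p}.
\]
Let $\Lambda$ be the supremum of $1+N_D(V)$ over all discs $D$ whose tenfold dilate lies in $D_{r_0}$, and over all $V$ as in Step 1. It is finite because of the truncation. We show that it is bounded independently of $\kappa$.

Cover $D_4$ by discs of radius $1/4$ and use a partition of unity. This gives
\begin{equation}\label{eq:cover}
N_D(W)\lesssim\Lambda\|W\|_{B^t_p}\qquad\text{for $W$ supported in }D_4 .
\end{equation}
Let $I$ be a disc of radius $2^{-j}$ which meets $D_1$. Let $k$ be admissible, $0\le j\le k$ and $|y|\le2^{-k}$. Testing \eqref{eq:cover} with a bump function, we get
\[
\|\delta_y^2a_D\|_{L^p(I)}\lesssim\Lambda2^{(j-k)t}|I|^{1/p}.
\]
Iterate the identity $\delta_y=\frac12\delta_{2y}-\frac12\delta_y^2$ a total of $k-j$ times. Since $t>1$ and $|a_D|\le1$, we obtain
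\[
\|\delta_ya_D\|_{L^p(I)}\lesssim\min\{1,\Lambda2^{j-k}\}|I|^{1/p}.
\]
Fix $\vartheta\in(t-1,1)$. By \ref{F2}, for every $\tilde Q\in B^{t-1}_p$, every admissible $k$ and $|y|\le2^{1-k}$,
\begin{equation}\label{eq:inter}
\|\tilde Q\,\delta_ya_D\|_{L^p(D_1)}\lesssim\Lambda^\vartheta\sum_j\min\{1,2^{(j-k)\vartheta}\}\|\Delta_j\tilde Q\|_p .
\end{equation}
After multiplication by $2^{k(t-1)}$, the right-hand side has $\ell^p$-norm $\lesssim\Lambda^\vartheta\|\tilde Q\|_{B^{t-1}_p}$.

Now we use the condition $u\cdot\bn=0$. Let $U$ be the trace of $v$ and let $\nu=(-a_D,1)$, so that $\nu\cdot U=0$. The trace of $Q$ is bounded in $B^{t-1}_p(D_5)$ by \eqref{eq:blowup}. The chain rule gives
\[
|\nabla U|\lesssim|Q|,\qquad|\delta_y\nabla U|\lesssim E_y:=|\delta_yQ|+|Q||\delta_ya_D| .
\]
Insert the expansions $U(x+ly)=U(x)+l\nabla U(x)y+\int_0^l\delta_{\tau y}\nabla U(x)y\dd\tau$, for $l=1,2$, into $\delta_y^2(\nu\cdot U)=0$. This yields
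\[
|v'\cdot\delta_y^2a_D|\lesssim|y|\Big(E_y+E_{2y}+\int_0^2E_{\tau y}\dd\tau\Big).
\]
By \eqref{eq:inter} and the description of $B^{t-1}_p$ by first differences,
\[
\Big(\sum_{k\text{ admissible}}2^{ktp}\sup_{|y|\le2^{-k}}\|v'\cdot\delta_y^2a_D\|_{L^p(D_1)}^p\Big)^{1/p}\lesssim\Lambda^\vartheta .
\]
On $D_1$, \eqref{eq:dom} gives $|Ve_i\cdot\delta^2_ya_D|\le|v'\cdot\delta_y^2a_D|+W|\delta_y^2a_D|$. Sum over $i$, use \eqref{eq:cover}, and take the supremum. We arrive at
\[
\Lambda\le C\Lambda^\vartheta+o(1)\Lambda ,
\]
where $C$ is independent of $r_0$ and $\kappa$, and $o(1)\to0$ as $r_0\to0$, uniformly in $\kappa$. Fixing $r_0$ small, we obtain $\Lambda\lesssim1$.

Let $\kappa\to0$ and fix a disc $D$ centred at $0$. For $V$ supported in $D_{1/2}$ and $|y|\le1/4$, write
\[
\delta_y^2(a_DV)=V\delta_y^2a_D+2\,\delta_yV\,(\delta_{2y}a_D-\delta_ya_D)+a_D(\cdot+2y)\,\delta_y^2V .
\]
The first term is controlled by $N_D(V)$. For the second, use \eqref{eq:inter} with translates of $\nabla V$. The third is controlled by $\|V\|_{B^t_p}$. The description of $B^t_p$ by second differences now gives $\|a_DV\|_{B^t_p}\lesssim\|V\|_{B^t_p}$. By \eqref{eq:cut}, a suitable cut-off of $\varphi_D$ is a chart of class $\MM^{3-1/p,p}$. This proves (ii).
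\end{proof}

\section{Optimality of the Dini condition}\label{sec:counter}

\begin{theorem}\label{thm:counter}
Let $n=3$, $\mu=0$ and $\alpha=0$. Let $\omega$ be a concave increasing modulus of continuity with $\int_0^1\omega(r)\,r^{-1}\dd r=\infty$. Then there are a bounded domain with $\Gamma\in C^{1,\omega}\cap\MM^{5/3,3}$ and a tensor $F\in L^3(\Omega)$ such that the $W^{1,2}$-solution of \eqref{eq:div} with $h=0$, $g=0$, $G=0$ does not belong to $W^{1,3}(\Omega)$.
\end{theorem}

\begin{proof}
\emph{Step 1: a flow in the half space.} Let $r=|x|$. The functions
\[
H=\frac{x_1}{r+x_3},\qquad\phi=\frac12\big(x_1\log(r+x_3)+x_3H\big)
\]
are harmonic in $\HH$, and $\partial_3\phi=H$. Hence
\[
v_0=-2(\nabla\phi+He_3-x_3\nabla H),\qquad q=4\partial_3H
\]
solve the homogeneous Stokes system. On $\partial\HH\setminus\{0\}$ we have $\partial_3v_0'=0$ and $v_0\cdot e_3=-4x_1/r$. Moreover,
\[
v_0=\log(1/r)\,e_1+z,
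\]
where $z$ is smooth on $\overline\HH\setminus\{0\}$ and homogeneous of degree $0$. The stress $\Sigma=T(v_0,q)$ is homogeneous of degree $-1$.

\emph{Step 2: the domain.} Put $r_m=\exp(-2^{m+1})$ and $b_m=\min\{\omega(r_m),2^{-m-2}\}$. The sequence $(b_m)$ is non-increasing, and $\sum2^mb_m=\infty$ because $\omega$ is not Dini. The sum still diverges over
\[
\mathcal I=\{m\ge m_0:2^mb_m\geq m^{-2}\},
\]
where $m_0$ is large. From now on, the generation indices $i,k,m$ range over $\mathcal I$. Fix $0\not\equiv\beta\in C_c^\infty((\frac54,\frac74))$ with $0\le\beta\le1$, and put
\[
\gamma_m=2^mb_m\int\beta,\qquad\tau_m=\sum_{k<m}\gamma_k .
\]
Then $\gamma_m\le1/4$ and $\tau_m\to\infty$. For $i<m$,
\[
\tau_m-\tau_i\le\sum_{i\le k<m}\min\{2^kb_i,\tfrac14\}\le C+\tfrac14\log_2(b_i/b_m).
\]
So the sequence $b_m^{-2}e^{-3\tau_m}$ is increasing up to a constant factor. We can therefore choose non-decreasing powers of two $Z_m$ with
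\begin{equation}\label{eq:Z}
Z_m\approx b_m^{-2}e^{-3\tau_m},\qquad\log Z_m\lesssim m .
\end{equation}

We construct families of $Z(j)$ disjoint balls of radius $e^{-j}$, $j\geq0$, starting from $\BB_1$. In passing from level $j$ to level $j+1$, there are two options. Either every ball is replaced by one concentric child, or every ball is replaced by two children whose centres are shifted by $\pm\frac12e^{-j}e_1$.

Let $\mathcal J_m$ be the block of levels $\frac542^m\le j\le\frac742^m$. From the end of the previous block, or from level $0$ for the first block, we double at each level until $Z(j)=Z_m$. Then we do not double until the end of $\mathcal J_m$. By \eqref{eq:Z} there is room for this.

Around each of the $Z_m$ centres of block $\mathcal J_m$ lies a \emph{shell of generation $m$},
\[
\{\tfrac542^m<\log(1/r)<\tfrac742^m\}.
\]
All shells are disjoint. On a shell, $r$, $x_1$, $z$, $q$ and $\Sigma$ always refer to its centre. Define
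\[
b=b_m\,\beta\big(2^{-m}\log(1/r)\big),\qquad\Psi=-4rb
\]
on the shells of generation $m$, and $b=\Psi=0$ elsewhere. On these shells $|\nabla\Psi|+r|\nabla^2\Psi|\lesssim b_m\le\omega(r_m)$ and $r\geq r_m$. Since $\omega$ is concave, $\Psi\in C^{1,\omega}$. Let $\Omega$ be a bounded domain which coincides with $\{x_3>\Psi(x',0)\}$ in $\BB_2$ and is smooth elsewhere.

\emph{Step 3: the multiplier condition.} By the trace theorem, it suffices to show that $\nabla\Psi\in M(W^{1,3}(\R^3))$. This amounts to
\begin{equation}\label{eq:hardy}
\int|\nabla^2\Psi|^3|V|^3\lesssim\|V\|_{W^{1,3}}^3 .
\end{equation}
For a ball $B$ of the construction, let $V_B$ be the mean of $V$ over $B$ minus its children. Put $y_j^3=Z(j)^{-1}\sum|V_B|^3$, where the sum runs over the balls of level $j$. The regions just described are disjoint and have only two shapes. Poincar\'e's inequality is scale invariant here, and it gives
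\begin{gather*}
y_0^3+\sum_{j\geq1}Z(j)|y_j-y_{j-1}|^3\lesssim\|V\|_{W^{1,3}}^3,\\
\int|\nabla^2\Psi|^3|V|^3\lesssim\sum_jw_jy_j^3+\|\nabla V\|_3^3 .
\end{gather*}
Here $w_j=Z_mb_m^3$ for $j\in\mathcal J_m$, and $w_j=0$ otherwise. By the discrete form of Muckenhoupt's criterion for Hardy's inequality \cite{Mu}, \eqref{eq:hardy} follows if
\[
\sup_l\Big(\sum_{j\geq l}w_j\Big)\Big(\sum_{j\le l}Z(j)^{-1/2}\Big)^2<\infty .
\]
It suffices to consider $l\in\mathcal J_m$. By \eqref{eq:Z},
\[
\sum_{j\ge l}w_j\lesssim\sum_{k\ge m}\gamma_ke^{-3\tau_k}\lesssim e^{-3\tau_m}.
\]
In the second sum, the levels at which we double contribute a convergent geometric series. Hence
\[
\sum_{j\le l}Z(j)^{-1/2}\lesssim1+\sum_{k\le m}2^kZ_k^{-1/2}\lesssim1+\sum_{k\le m}\gamma_ke^{3\tau_k/2}\lesssim e^{3\tau_m/2}.
\]
This proves \eqref{eq:hardy}, so $\Gamma\in\MM^{5/3,3}$.

\emph{Step 4: approximate solutions.} Off the limit set of the construction, define a smooth function $\tau$ as follows. It vanishes outside $\BB_1$, it is locally constant off the shells, and on each shell it is radial with $r\partial_r\tau=-b$. Then $\tau_m\le\tau\le\tau_m+\gamma_m$ on the shells of generation $m$.

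Fix $\zeta\in C^\infty_c((1,2))$ equal to $1$ on $[\frac43,\frac53]$. For large $K$ put
\[
\mathcal U(\tau)=e^\tau\zeta(\tau/K),\qquad c=\mathcal U'(\tau)b,\qquad v=\mathcal U(\tau)e_1+cz,\qquad\theta=cq .
\]
These functions are smooth on $\overline\HH$ and supported in $\BB_1$. We have
\[
\nabla v=c\nabla v_0+z\otimes\nabla c,\qquad T(v,\theta)=c\Sigma+z\otimes\nabla c,\qquad\Div v=z\cdot\nabla c .
\]
Let $E=e^{\tau_m}b_m/r$ on those shells of generation $m$ which meet $\{K<\tau<2K\}$, and let $E=0$ elsewhere. On these shells $m\geq K$, so $b_m\le2^{-m}\le1/K$. Together with \eqref{eq:Z}, this gives
\[
|c|\lesssim rE,\qquad|\nabla c|\lesssim E/K,\qquad\|E\|_3^3\approx\sum_{K\le\tau_m\le2K}\gamma_m\approx K .
\]
The shells on which $\zeta(\tau/K)=1$ show in the same way that $\|\nabla v\|_3\gtrsim K^{1/3}$.

On $\partial\HH$, the defect $v_3-\nabla'\Psi\cdot v'$ in the slip condition is the trace of
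\[
\tilde g=-4(\mathcal U'-\mathcal U)\,b\,\frac{x_1}r+4\,\mathcal U\,x_1\partial_rb-c\,\nabla'\Psi\cdot z' .
\]
Since $\mathcal U'-\mathcal U=K^{-1}e^\tau\zeta'(\tau/K)$, we have $|\nabla\tilde g|\lesssim E/K$. Let $\Phi(x)=x+\Psi(x)e_3$, which is bi-Lipschitz for large $m_0$. Define $u$ and $\pi$ on $\Omega$ by $u\circ\Phi=v-\tilde ge_3$ and $\pi\circ\Phi=\theta$. With $\mathsf C$ the cofactor matrix of $\nabla\Phi$, we get
\[
u\cdot\bn=0,\qquad|(\Div u)\circ\Phi|\lesssim E/K,\qquad\big|(T(u,\pi)\circ\Phi)\mathsf C-c\Sigma\big|\lesssim E/K .
\]

Let $w\in W^{1,3/2}(\Omega)$ satisfy $w\cdot\bn=0$. Put $\hat w=w\circ\Phi$ and $\tilde w=\hat w-(\nabla'\Psi\cdot\hat w')e_3$. Then $\tilde w_3=0$ on $\partial\HH$, and therefore
\[
\int_\HH c\Sigma:\nabla\tilde w=-\int_\HH(\Sigma\nabla c)\cdot\tilde w .
\]
On the shells of generation $m$ we also have $|\nabla(\hat w-\tilde w)|\lesssim b_m(|\nabla\hat w|+|\hat w|/r)$. It follows that
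\[
\Big|\int_\Omega T(u,\pi):\nabla w\Big|\lesssim\frac1K\int_\HH E\Big(|\nabla\hat w|+\frac{|\hat w|}r\Big)\lesssim K^{-2/3}\|\nabla w\|_{3/2}.
\]
In the last step we used Poincar\'e's inequality for tangential fields and Hardy's inequality. The latter applies because $r$ is at least the distance to the $x_1$-axis, which has codimension $2>3/2$.

Finally, remove $\Div u$ by Bogovski\u\i's operator. This changes $u$ by $O(K^{-2/3})$ in $W^{1,3}_0(\Omega)$. By the Hahn--Banach theorem, the corrected field solves \eqref{eq:div} with $h=0$, $g=0$, $G=0$ and some tensor $F$, where
\[
\|F\|_3\lesssim K^{-2/3},\qquad\|\nabla u\|_3\gtrsim K^{1/3}.
\]
So the solution operator is not bounded from $L^3$ to $W^{1,3}$. The closed graph theorem completes the proof.
\end{proof}

\appendix
\section{Compact operators on two spaces}\label{sec:app}

The following standard argument transfers regularity between the two levels in Section \ref{sec:div}. Index theory was used for the slip problem in a different way in \cite{ANS}.

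\begin{lemma}\label{lem:two}
Let $X_0,X_1$ be Banach spaces continuously embedded in a common Hausdorff vector space, and suppose that $X=X_0\cap X_1$ is dense in both. Let $K$ be compact on $X_0$ and on $X_1$, with the two versions agreeing on $X$. If $\bx\in X_i$ for some $i\in\{0,1\}$ and $\bx+K\bx\in X$, then $\bx\in X$.
\end{lemma}

\begin{proof}
The operator $K$ is compact on $X$, so $I+K$ has index zero on $X$ and on $X_i$. Let $\mathcal N\subset\mathcal N_i$ be its kernels in these spaces, and let $\mathcal N^*$ and $\mathcal N_i^*$ be the kernels of the adjoints. By density, restriction embeds $\mathcal N_i^*$ into $\mathcal N^*$. Hence
\[
\dim\mathcal N_i^*\le\dim\mathcal N^*=\dim\mathcal N\le\dim\mathcal N_i=\dim\mathcal N_i^* ,
\]
and so $\mathcal N=\mathcal N_i$ and $\mathcal N^*=\mathcal N_i^*$. The element $\bx+K\bx\in X$ is annihilated by $\mathcal N_i^*=\mathcal N^*$. It therefore equals $\tilde\bx+K\tilde\bx$ for some $\tilde\bx\in X$. Then $\bx-\tilde\bx\in\mathcal N_i\subset X$.
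\end{proof}

\end{document}
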